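\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\pt}{[\mathrm{pt}]}

\begin{document}

\title{Seidel elements of NEF toric 4--manifolds by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anjos and Leclercq obtained closed formulas for the Seidel elements of NEF toric
4--manifolds by computing infinitely many Gromov--Witten invariants of a 6--manifold.
We give a short proof which needs no localization, no multiple cover formula and no
mirror theorem. The multiplicativity of Seidel's morphism and the fact that an
exceptional sphere is counted once yield a two-term recursion along each chain of
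$(-2)$--spheres, and Lagrange interpolation solves it. The outcome is a single formula
for all chains, which also covers the cases that Anjos and Leclercq state without proof.
\end{abstract}

\maketitle

\section{Introduction}

Seidel's morphism \cite{Seidel,LMP} assigns to a loop $\Lambda$ of Hamiltonian
diffeomorphisms of a closed symplectic manifold $(M,\omega)$ a unit $S(\Lambda)$ of its
quantum homology. For a circle action with semifree maximum, McDuff and Tolman \cite{MT}
identified the leading term of $S(\Lambda)$. When the circle fixes a divisor of a Fano
toric manifold, there is no other term. If spheres of Chern number zero are present,
there can be infinitely many. In dimension~4, Anjos and Leclercq \cite{AL} computed these
terms and summed them. The purpose of this paper is to give a simpler proof of their
result.

The setting is the following.
\begin{itemize}
\item $(M,\omega)$ is a closed toric 4--manifold with normalized moment map $\Phi$ and
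polytope $P=\{x \mid \langle v_i,x\rangle\le\kappa_i\}$. The primitive outward normals
$v_i$ are indexed cyclically by $i\in\Z/n$.
\item $D_i\subset M$ is the sphere lying over the $i$--th facet, $A_i$ is its homology
class, and $z_i=t^{-\omega(A_i)}$.
\item $M$ is NEF for its invariant complex structure, that is, $c_1(A_i)\geq 0$ for all
$i$. A \emph{chain} is a connected component of the union of the $D_i$ with $c_1(A_i)=0$.
\item $\Lambda_j$ is the circle action with moment map $\langle v_j,\Phi\rangle$. This
function reaches its maximum $\kappa_j$ along $D_j$.
\end{itemize}
According to \cite{MT}, we can write
\begin{equation}\label{eq:Y}
S(\Lambda_j)=Y_j\otimes q\,t^{\kappa_j},\qquad
Y_j=A_j+\sum_{\omega(B)>0}a_B\otimes q^{-c_1(B)}t^{-\omega(B)},
\end{equation}
where $B$ runs in $H_2(M;\Z)$. The class $a_B\in H_*(M;\Q)$, which depends on $j$, is the
\emph{contribution} of $B$. Here is the result of Anjos and Leclercq, with their labels
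for the cases. Our index $0$ is their index $n$.

\begin{theo}[{\cite[Theorems 4.4 and 4.5]{AL}}]\label{theo:AL}
The Seidel element of $\Lambda_0$ has the following terms.
\begin{itemize}
\item[(1)] The leading term of $Y_0$ is $A_0$.
\item[(2a)] If $c_1(A_0)=0$, then $a_{rA_0}=A_0$ for $r>0$.
\item[(2b)] If $c_1(A_0)=c_1(A_1)=0$, then in addition, for $r\ge0$ and $s>0$, the class
$a_{rA_0+sA_1}$ is $A_0$ when $r\ge s$ and $-A_1$ when $r<s$.
\item[(3a)] If $c_1(A_0)\ne0$ and $c_1(A_1)=0$, then $a_{rA_1}=-A_1$ for $r>0$.
\item[(3b)] If $c_1(A_0)\ne0$ and $c_1(A_1)=c_1(A_2)=0$, then in addition, for $r,s>0$,
the class $a_{rA_1+sA_2}$ is $-A_1$ when $r\ge s$ and $A_2$ when $r<s$.
\item[(3c)] If $c_1(A_0)\ne0$ and $c_1(A_{-1})=c_1(A_1)=0$, then $a_{rA_{-1}}=-A_{-1}$
and $a_{rA_1}=-A_1$ for $r>0$.
\end{itemize}
Suppose further that the chains meeting $D_0$ contain only the spheres assumed to have
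$c_1=0$ in the case at hand (none in Case (1)). Then all other contributions vanish, and
\begin{align*}
\mathit{(1)}\quad Y_0&=A_0,\\
\mathit{(2a)}\quad Y_0&=\frac{A_0}{1-z_0},\\
\mathit{(2b)}\quad Y_0&=\Big(\frac{A_0}{1-z_0}-\frac{z_1A_1}{1-z_1}\Big)\frac1{1-z_0z_1},\\
\mathit{(3a)}\quad Y_0&=A_0-\frac{z_1A_1}{1-z_1},\\
\mathit{(3b)}\quad Y_0&=A_0-\frac{z_1A_1}{1-z_1}
 -\Big(\frac{A_1}{1-z_1}-\frac{z_2A_2}{1-z_2}\Big)\frac{z_1z_2}{1-z_1z_2},\\
\mathit{(3c)}\quad Y_0&=A_0-\frac{z_{-1}A_{-1}}{1-z_{-1}}-\frac{z_1A_1}{1-z_1}.
\end{align*}
\end{theo}

We obtain all six cases from one formula.

\begin{theo}\label{theo:main}
For every $j$ we have $Y_j=A_j+\sum_Z\,(Y_j^Z-A_j)$, where $Z$ runs over the chains
meeting $D_j$ and $Y_j^Z$ is as follows. Number the facets, in either direction, so that
$Z=D_1\cup\dots\cup D_k$ and $0\le j\le k+1$. For $1\le l\le k+1$, put
$x_l=z_lz_{l+1}\cdots z_k$, so that $x_{k+1}=1$. Then
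\begin{equation}\label{eq:main}
Y_j^Z=\sum_{i=0}^{k+1}\Big(\delta_{j,0}-\sum_{l=1}^{i}y_{j,l}\Big)A_i,
\qquad
y_{j,l}=\frac{(-x_l)^j}{x_1\cdots x_j}
\prod_{\substack{1\le m\le k+1\\ m\ne l}}\frac{x_m}{x_m-x_l}\,,
\end{equation}
and the coefficient of $A_{k+1}$ in this sum is $\delta_{j,k+1}$. The identity holds
class by class: the contribution of $r_1A_1+\dots+r_kA_k\neq0$ is the coefficient of
$z_1^{r_1}\cdots z_k^{r_k}$ in the power series expansion of \eqref{eq:main}, and only
classes of this form, for some chain $Z$ meeting $D_j$, contribute.
\end{theo}

\subsection*{Our approach and earlier work}

The contributions are 1--point Gromov--Witten invariants of a toric 6--manifold which
fibers over $S^2$. In \cite{AL} they are found by an induction based on three instances
of the splitting axiom. The initial values come from Spielberg's graph sums, and the
inductive step requires a family of 0--point invariants, computed by virtual localization
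and the multiple cover formula.

A second route, available in every dimension, is due to Gonz\'alez and Iritani \cite{GI}.
They apply Givental's mirror theorem to the fibration and express the Seidel elements by
hypergeometric series in the mirror coordinates. Chan, Lau, Leung, and Tseng \cite{CLLT}
relate these series to open Gromov--Witten invariants, which Chan and Lau \cite{CL}
computed for surfaces.

Here, no invariant of the 6--manifold is computed directly, apart from the known leading
term. There are three steps.
\begin{enumerate}
\item Positivity of intersections shows that $B$ and $a_B$ are carried by a single chain
(Proposition~\ref{prop:support}).
\item Along a chain, the normals $v_0,\dots,v_{k+1}$ form an arithmetic progression.
Except in the Hirzebruch surface $\F_2$, we can assume that $D_{k+1}$ is a
$(-1)$--sphere, and then the common difference is the next normal $v_{k+2}$. Hence
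$S(\Lambda_{k+2})*S(\Lambda_j)=S(\Lambda_{j+1})$. The part of this product which we need
involves only $k+1$ exceptional classes of $M$, and it is diagonal in them
(Proposition~\ref{prop:rec}).
\item The resulting recursion reduces the problem to a Vandermonde system.
\end{enumerate}

Several ingredients are borrowed. Step (1) sharpens \cite[Lemma 3.10]{MT}, and it compares
sections inside Hirzebruch surfaces as in \cite[Lemma 2.2]{GI}. The multiplicative
relations between Seidel elements are used in \cite[Section 5]{MT} to present the quantum
ring; we use them in the opposite direction. They also serve as a computational tool in
\cite{CLLT}. Classes formed by a $(-1)$--sphere and a chain appear in \cite{CL}, following
Bryan and Leung. The description of the quantum product of a rational surface by
exceptional classes goes back to Crauder and Miranda \cite{CM}, and it is used in
\cite{ABPR} with the formulas of \cite{AL} as an input. To our knowledge, the derivation
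of these formulas by Steps (2) and (3) is new. We use no result of \cite{AL}.

\subsection*{Organization of the paper}

Section~\ref{sec:background} lists the standard facts we need, and
Section~\ref{sec:NEF} describes the homology classes near a chain. Both theorems are
proved in Section~\ref{sec:Seidel}. Appendix~\ref{sec:app} spells out the formula for
chains of three spheres.

\section{Toric manifolds and quantum homology}\label{sec:background}

\subsection{Toric geometry}

We view $M$ as a smooth projective toric surface, see \cite[Section 2.5]{Fulton}. Its
intersection form has signature $(1,n-3)$. Two distinct spheres $D_i$ meet once if they
are adjacent and are disjoint otherwise. Omitting two adjacent classes from the list of
the $A_i$ leaves a basis of $H_2(M;\Z)$. We have
\begin{equation}\label{eq:normals}
v_{i-1}+v_{i+1}=-(A_i\cdot A_i)\,v_i,\qquad c_1(A_i)=A_i\cdot A_i+2,
\end{equation}
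and, for every $B\in H_2(M;\Z)$,
\begin{equation}\label{eq:toric}
\sum_i(A_i\cdot B)\,v_i=0,\qquad c_1(B)=\sum_iA_i\cdot B,\qquad
\omega(B)=\sum_i\kappa_i\,A_i\cdot B .
\end{equation}
An irreducible curve other than the $D_i$ has non-negative intersection numbers with them,
not all zero. By the first equality in \eqref{eq:toric}, at least two are positive. So
\emph{such a curve has $c_1\ge2$}.

\subsection{Quantum homology and Gromov--Witten invariants}

We follow the conventions of \cite{MT,MS}. The coefficients of $QH_*(M)$ are Laurent
polynomials in $q$, of degree 2, over the field of series $\sum r_\kappa t^\kappa$ with
$r_\kappa\in\Q$ and finitely many terms above any given exponent. We abbreviate
$t^{-\omega(B)}$ to $z^B$. By the divisor axiom, for $\alpha,\beta,\gamma\in H_2(M)$,
\begin{equation}\label{eq:product}
(\alpha*\beta)\cdot\gamma=q^{-1}\sum_{c_1(B)=1}
N_B\,(\alpha\cdot B)(\beta\cdot B)(\gamma\cdot B)\,z^B,
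\end{equation}
where $N_B$ counts the simple $J$--holomorphic spheres in class $B$ for generic $J$. We
use the following basic properties \cite[Chapters 2 and 7]{MS}.
\begin{itemize}
\item[\textbf{(G1)}] Gromov--Witten invariants do not change when the symplectic form is
deformed. An invariant vanishes if, for some tame $J$, no stable map in the given class
meets the given cycles. In particular, if $N_B\ne0$ then $B$ is the class of an effective
divisor of $M$.
\item[\textbf{(G2)}] Let $c_1(B)=1$. If $N_B\neq0$ then $B\cdot B\ge-1$, by the adjunction
inequality. If $B$ is represented by an embedded symplectic sphere, then $N_B=1$.
\end{itemize}

\section{Chains in NEF toric 4--manifolds}\label{sec:NEF}

\subsection{Homological data}

Let $Z=D_1\cup\dots\cup D_k$ be a chain. By \eqref{eq:normals}, the vectors
$v_0,\dots,v_{k+1}$ form an arithmetic progression on a line which misses the origin.
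Since $P$ is bounded, it has at least one more normal, so that $n\ge k+3$. In particular
$D_0\cap D_{k+1}=\emptyset$ and $D_{k+2}\cap Z=\emptyset$.

\begin{lemm}\label{lemm:chain}
\emph{(i)} If a class in $H_2(M;\Q)$ is orthogonal to every $A_i$ with
$D_i\cap Z=\emptyset$, then it is a linear combination of $A_1,\dots,A_k$.

\emph{(ii)} Either one of $A_0$, $A_{k+1}$ has square $-1$, or $k=1$ and $M=\F_2$.
\end{lemm}

\begin{proof}
(i) These $n-k-2$ classes $A_i$ are independent. Their orthogonal thus has dimension $k$,
and it contains the independent classes $A_1,\dots,A_k$.

(ii) Both squares are at least $-1$, since $Z$ is maximal. Suppose that both are
non-negative. As $A_0\cdot A_{k+1}=0$ and the signature is $(1,n-3)$, the two classes are
proportional and have square $0$. Hence $D_{k+1}$ meets both $D_1$ and $D_{-1}$, which
forces $k=1$ and $n=4$. Then $v_0+v_2=2v_1$ and $v_1+v_3=0$, which is the fan of $\F_2$.
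\end{proof}

\subsection{Gromov--Witten invariants}

Assume in this subsection that $A_{k+1}\cdot A_{k+1}=-1$. Let $L$ be the lattice spanned
by $A_1,\dots,A_{k+1}$. It has the basis
\[
E_l=A_l+A_{l+1}+\dots+A_{k+1},\qquad 1\le l\le k+1 .
\]
For all $i\in\Z/n$, we have
\begin{equation}\label{eq:EA}
E_l\cdot A_i=\delta_{i,l-1}-\delta_{i,l}+\delta_{i,k+2}.
\end{equation}
Together with \eqref{eq:toric}, this gives
\begin{equation}\label{eq:EE}
E_l\cdot E_m=-\delta_{l,m},\qquad c_1(E_l)=1,\qquad
\omega(E_l)=\kappa_{l-1}-\kappa_l+\kappa_{k+2}.
\end{equation}

\begin{lemm}\label{lemm:exc}
\emph{(i)} If the class of an effective divisor lies in $L$, then its components are among
$D_1,\dots,D_{k+1}$.

\emph{(ii)} Let $B\in L$ with $c_1(B)=1$. Then $N_B=1$ if $B$ is one of the $E_l$, and
$N_B=0$ otherwise.
\end{lemm}

\begin{proof}
(i) Blow down $D_{k+1},D_k,\dots,D_1$ in this order and pull back an ample class. The
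result vanishes on $L$ and is positive on every irreducible curve which was not contracted.

(ii) Write $B=\sum r_lE_l$, so that $\sum r_l=1$. If $N_B\ne0$, then $\sum r_l^2\le1$ by
(G2), and $B$ is one of the $E_l$. Conversely, smoothing the nodes of
$D_l\cup\dots\cup D_{k+1}$ gives an embedded symplectic sphere in class $E_l$.
\end{proof}

\section{Seidel elements in the NEF case}\label{sec:Seidel}

\subsection{The Seidel morphism}

The action $\Lambda=\Lambda_j$ extends to a holomorphic action of $\C^*$ and defines a
holomorphic fibration
\[
M_\Lambda=\big(M\times(\C^2\smallsetminus 0)\big)/\C^*\longrightarrow\C\mathbb P^1
\]
with fiber $M$. An invariant subset $W\subset M$ determines a subfibration $\widehat W$.
In particular, a fixed point $p$ of $\Lambda$ determines a section $\widehat p$. Its normal
bundle is the sum of two line bundles whose degrees are the weights of $\Lambda$ at $p$.
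With the signs of \cite[Section 2]{MT}, the negative weights belong to the directions in
which the moment map $K=\langle v_j,\Phi\rangle$ decreases. Let $\sigma$ be the class of
$\widehat p$ for $p\in D_j$. The weights at such a point are $0$ and $-1$, so that
\begin{equation}\label{eq:sigma}
\widehat D_i\cdot(\sigma+B)=A_i\cdot B-\delta_{i,j}\qquad\text{for } B\in H_2(M;\Z).
\end{equation}
We need two general results on $S$.

\begin{theo}\label{theo:cited}
\emph{(i) \cite{Seidel,LMP}} The map
$S\colon\pi_1(\Ham(M,\omega))\to QH_*(M)^\times$ is a group morphism. Thus every linear
relation with integer coefficients between the $v_i$ gives a multiplicative relation
between the $S(\Lambda_i)$.

\emph{(ii) \cite[Theorem 1.10(i)]{MT}} Formula \eqref{eq:Y} holds, where
$a_B\in H_{2+2c_1(B)}(M;\Q)$ is defined by
$a_B\cdot\gamma=\GW^{M_\Lambda}_{\sigma+B,1}(\gamma)$ for all $\gamma\in H_*(M;\Q)$.
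\end{theo}

By (G1), the classes $a_B$ do not change when the $\kappa_i$ are perturbed. To compute
them, \emph{we may and do assume that $\omega$ is injective on $H_2(M;\Z)$}. Then the
monomial $z^B$ determines $B$, and identities in $QH_*(M)$ can be read class by class.

We first check that Theorem~\ref{theo:main} contains Theorem~\ref{theo:AL}.

\begin{proof}[Proof of Theorem~\ref{theo:AL}]
Case (1) is immediate. For $k=1$, we have $(x_1,x_2)=(z_1,1)$ and \eqref{eq:main} reads
\[
Y_0^Z=A_0-\frac{z_1}{1-z_1}A_1,\qquad Y_1^Z=\frac{1}{1-z_1}A_1 .
\]
The first formula gives (3a), and also (3c) when applied on both sides of $D_0$. The
second gives (2a) after a shift of indices.

For $k=2$, we have $(x_1,x_2,x_3)=(z_1z_2,z_2,1)$. Put
\[
U=\frac1{(1-z_1)(1-z_1z_2)}=\sum_{r\ge s\ge0}z_1^rz_2^s,\qquad
V=\frac{z_2}{(1-z_2)(1-z_1z_2)}=\sum_{s>r\ge0}z_1^rz_2^s .
\]
Then $y_{0,1}=U$, $y_{0,3}=z_1z_2V$, $y_{1,1}=-U$ and $y_{1,3}=-V$. For $j=0,1$, the
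coefficient of $A_3$ vanishes, so that of $A_2$ is $y_{j,3}$. Hence
\[
Y_0^Z=A_0-(U-1)A_1+z_1z_2VA_2,\qquad Y_1^Z=UA_1-VA_2 .
\]
The first formula is (3b), because $U-1=z_1/(1-z_1)+z_1z_2U$. The second is (2b) after a
shift of indices. In every case, the series expansions give the listed contributions.

The first half of Theorem~\ref{theo:AL} also allows the spheres it mentions to lie in a
longer chain. To cover this, we check that setting the variable of an end sphere to zero
turns \eqref{eq:main} into the same formula for the remaining spheres, provided that they
still meet $D_j$. If $j,l\le k$, the variable $z_k$ enters $y_{j,l}$ only through the
factor $m=k+1$, which is $1/(1-z_l\cdots z_k)$ and equals $1$ at $z_k=0$. If $j\ge1$ and
$l\ge2$, the variable $z_1$ enters $y_{j,l}$ only through
\[
\frac{-x_l}{x_1}\cdot\frac{x_1}{x_1-x_l}=\frac1{1-z_1\cdots z_{l-1}},
\]
which equals $1$ at $z_1=0$, while $y_{j,1}$ becomes $-\delta_{j,1}$. So the additional
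spheres do not affect the listed contributions.
\end{proof}

\subsection{An intermediate result}

\begin{prop}\label{prop:support}
Let $B\neq0$ have a non-zero contribution $a_B$ to $S(\Lambda_j)$. Then there is a unique
chain $Z$ such that $B$ is a non-negative integral combination of the spheres of $Z$. This
chain meets $D_j$, and $a_B$ is a linear combination of its spheres.
\end{prop}

\begin{proof}
The degree of $a_B$ shows that $c_1(B)\le1$. By (G1), there are holomorphic stable maps to
$M_\Lambda$ in class $\sigma+B$. Let $C$ be the image of any one of them. It consists of a
section $C_0$, of class $\sigma+B_0$, and of curves contained in fibers. The latter have
$c_1\geq 0$, so $c_1(B_0)\le1$.

\textbf{Step 1. The section.} We claim that $C_0\subset\widehat\Gamma$ for a connected set
$\Gamma\subset M$ meeting $D_j$, of one of two kinds: either $\Gamma$ is a point and
$B_0=0$, or $\Gamma$ is a union of spheres $D_l$ and $B_0$ is a combination of their
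classes with positive integer coefficients.

Each $\widehat D_l$ is a Hirzebruch surface. Let $p_l\in D_l$ be a torus fixed point at
which $K|_{D_l}$ is maximal. The section $\widehat p_l$ has non-positive square in
$\widehat D_l$. Therefore every holomorphic section of $\widehat D_l$ has class
\begin{equation}\label{eq:climb}
[\widehat p_l]+rA_l\quad\text{with } r\ge0,
\end{equation}
and $r=0$ occurs only for the sections $\widehat p$ with $p$ a maximum of $K|_{D_l}$.

The claim is clear for $\widehat p$ with $p\in D_j$. It also holds for $\widehat p$ when
$p$ is any torus fixed point: follow a path of facets from $\Phi(p)$ to $\Phi(D_j)$ along
which $K$ strictly increases, and apply \eqref{eq:climb}, with $r\geq1$, to each of them.

Now consider $C_0$, and let $d_i=\widehat D_i\cdot C_0$. By \eqref{eq:toric} and
\eqref{eq:sigma},
\[
\sum_i d_iv_i=-v_j\ne0\qquad\text{and}\qquad\sum_i d_i=c_1(B_0)-1\le0 .
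\]
So some $d_i$ is negative. Then $C_0\subset\widehat D_i$ and
$[C_0]=[\widehat p_i]+rA_i$. If $r\ge1$, we add $D_i$ to the set $\Gamma$ found for
$\widehat p_i$. If $r=0$, then $C_0=\widehat p$, where either $p=p_i$ or $\Lambda$ fixes
$D_i$ pointwise. In the last case $d_i$ is the normal weight of $D_i$, so $d_i<0$ forces
$i=j$. This proves the claim.

\textbf{Step 2. The whole curve.} By the claim, $c_1(B_0)\ge0$. The components of $C$
lying in fibers therefore have $c_1\le1$, so each of them is a copy of some $D_l$. Let $W$
be the union of $\Gamma$ and of these spheres. Then $C\subset\widehat W$, the set $W$ meets
$D_j$, and it is connected because $C$ and $\Gamma$ are. As $B\neq0$, it is a union of
spheres $D_l$, and $B$ is a combination of their classes with positive coefficients. In
particular $c_1(B)\geq0$.

If $c_1(B)=1$, then $a_B$ is a multiple of $[M]$. But no curve $C$ passes through a point
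outside $\bigcup_l\widehat D_l$, so $a_B=0$ by (G1), a contradiction. Hence $c_1(B)=0$, and
$W$ lies in a chain $Z$. Distinct chains span orthogonal, negative definite lattices, so
$Z$ is determined by $B$. Thus all the curves $C$ lie in $\widehat Z$. By (G1),
$a_B\cdot A_i=0$ whenever $D_i\cap Z=\emptyset$, and Lemma~\ref{lemm:chain}(i) concludes.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

Fix a chain $Z=D_1\cup\dots\cup D_k$. For $0\le j\le k+1$, we now \emph{define} $Y_j^Z$ as
the sum of $A_j$ and of the terms $a_Bz^B$ of $Y_j$ for which $B$ is a combination of
$A_1,\dots,A_k$. Proposition~\ref{prop:support} gives the decomposition
$Y_j=A_j+\sum_Z(Y_j^Z-A_j)$. It also shows that, in a unique way,
\[
Y_j^Z=\sum_{i=0}^{k+1}f_{j,i}A_i\quad\text{with}\quad
f_{j,i}\in\Q[[z_1,\dots,z_k]],\quad f_{j,0}=\delta_{j,0},\quad f_{j,k+1}=\delta_{j,k+1}.
\]
Put $y_{j,l}=f_{j,l-1}-f_{j,l}$ for $1\le l\le k+1$. We have to show that these series are
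given by \eqref{eq:main}. This rests on the following recursion, proved in the next
subsection.

\begin{prop}\label{prop:rec}
For $0\le j\le k$ and $1\le l\le k+1$, we have $\;x_{j+1}\,y_{j+1,l}=-x_l\,y_{j,l}$.
\end{prop}

Working in the field of fractions of $\Q[[z_1,\dots,z_k]]$, we deduce that
\[
y_{j,l}=\frac{(-x_l)^j}{x_1\cdots x_j}\,y_{0,l}.
\]
For $0\le j\le k$, the telescoping sum $\sum_ly_{j,l}=f_{j,0}-f_{j,k+1}$ equals
$\delta_{j,0}$. Hence $\sum_l x_l^j\,y_{0,l}=\delta_{j,0}$ for these $j$. In other words,
\[
\sum_{l=1}^{k+1}Q(x_l)\,y_{0,l}=Q(0)\qquad\text{for every polynomial $Q$ of degree at most $k$.}
\]
The choice $Q(X)=\prod_{m\ne l}(x_m-X)$ gives $y_{0,l}=\prod_{m\neq l}x_m/(x_m-x_l)$, and
Theorem~\ref{theo:main} follows. \qed

\subsection{Proof of Proposition~\ref{prop:rec}}

If the numbering of the facets is reversed, the new quantities are
$y'_{k+1-j,\,k+2-l}=-y_{j,l}$ and $x'_{k+2-l}=x_1/x_l$, so the equations to be proved are
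merely permuted. By Lemma~\ref{lemm:chain}(ii), there are thus two cases.

\textbf{Case 1: $A_{k+1}\cdot A_{k+1}=-1$.} By \eqref{eq:normals},
$v_{k+2}=v_{k+1}-v_k=v_{j+1}-v_j$. Therefore
$S(\Lambda_{k+2})*S(\Lambda_j)=S(\Lambda_{j+1})$, which by \eqref{eq:Y} and \eqref{eq:EE}
means that
\[
Y_{k+2}*Y_j=q^{-1}z^{E_{j+1}}\,Y_{j+1}.
\]
By Proposition~\ref{prop:support}, the $Y_i$ are series with coefficients in $H_2(M;\Q)$.
So we can intersect with $E_l$ and apply \eqref{eq:product}:
\begin{equation}\label{eq:key}
\sum_{c_1(B)=1}N_B\,(Y_{k+2}\cdot B)(Y_j\cdot B)(E_l\cdot B)\,z^B
=(Y_{j+1}\cdot E_l)\,z^{E_{j+1}} .
\end{equation}

On both sides, we keep only the monomials whose exponent lies in $L$. An exponent on the
left has the form $B+B'+B''$, where $B$ is effective, and where $B'$ and $B''$ come from
$Y_{k+2}$ and $Y_j$. Each of $B'$, $B''$ is zero or is an effective class carried by a
chain meeting $D_{k+2}$, respectively $D_j$. By Lemma~\ref{lemm:exc}(i), the sum lies in
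$L$ exactly when $B\in L$ and both $B'$ and $B''$ are carried by $Z$. Since $Z$ does not
meet $D_{k+2}$, this forces $B'=0$. The same reasoning applies on the right.

The effect is thus to replace $Y_{k+2}$, $Y_j$, $Y_{j+1}$ by $A_{k+2}$, $Y_j^Z$,
$Y_{j+1}^Z$, and to sum over $B\in L$ only. By Lemma~\ref{lemm:exc}(ii), \eqref{eq:key}
becomes
\[
\sum_{m=1}^{k+1}(A_{k+2}\cdot E_m)(Y_j^Z\cdot E_m)(E_l\cdot E_m)\,z^{E_m}
=(Y^Z_{j+1}\cdot E_l)\,z^{E_{j+1}} .
\]
By \eqref{eq:EA} and \eqref{eq:EE}, we have $A_{k+2}\cdot E_m=1$,
$Y_j^Z\cdot E_m=y_{j,m}$ and $E_l\cdot E_m=-\delta_{l,m}$. We obtain
$-y_{j,l}\,z^{E_l}=y_{j+1,l}\,z^{E_{j+1}}$. This is the recursion, since
$z^{E_l}=x_lz_{k+1}$.

\textbf{Case 2: $k=1$ and $M=\F_2$.} (Compare the examples of \cite[Section 5]{MT}.) Here
$M$ is symplectomorphic to $S^2\times S^2$. In terms of the classes $F$, $G$ of the two
factors, $A_0=A_2=F$, $A_1=G-F$, $A_3=G+F$, and
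\[
F*G=\pt,\qquad F*F=q^{-2}z^G,\qquad G*G=q^{-2}z^F .
\]
By Proposition~\ref{prop:support}, $Y_3=A_3$, $Y_1=fA_1$ and $Y_0=F+gA_1$, with
$f,g\in\Q[[z_1]]$ and $g(0)=0$. Moreover $Y_2=Y_0$, because the symmetry of $P$ exchanging
$v_0$ and $v_2$ induces a symplectomorphism which acts trivially on homology.

The relation $v_1+v_3=0$ gives $Y_1*Y_3=q^{-2}z^F$, so $f=1/(1-z_1)$. The relation
$v_0+v_2=2v_1$ gives $Y_0*Y_2=z_1\,Y_1*Y_1$. Comparing the coefficients of $\pt$, we find
$2g-2g^2=-2z_1f^2$, that is, $(g-f)(g+z_1f)=0$. As $g(0)=0$, we get $g=-z_1f$. For
$j=0,1,2$, the pair $(y_{j,1},y_{j,2})$ is therefore
\[
(f,-z_1f),\qquad(-f,f),\qquad(z_1f,-f),
\]
and the recursion holds with $(x_1,x_2)=(z_1,1)$. \qed

\appendix
\section{Chains of three spheres}\label{sec:app}

Let $k=3$, and put
\begin{align*}
\Delta_1&=(1-z_1)(1-z_1z_2)(1-z_1z_2z_3),\\
\Delta_2&=(1-z_1)(1-z_2)(1-z_2z_3),\\
\Delta_4&=(1-z_3)(1-z_2z_3)(1-z_1z_2z_3),
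\end{align*}
so that $\Delta_l$ is the denominator of $y_{j,l}$. Theorem~\ref{theo:main} gives
\begin{align*}
Y_0^Z&=A_0+\Big(1-\frac1{\Delta_1}\Big)A_1
 +\Big(1-\frac1{\Delta_1}+\frac{z_1}{\Delta_2}\Big)A_2-\frac{z_1z_2^2z_3^3}{\Delta_4}A_3,\\
Y_1^Z&=\frac1{\Delta_1}A_1+\Big(\frac1{\Delta_1}-\frac1{\Delta_2}\Big)A_2
 +\frac{z_2z_3^2}{\Delta_4}A_3,\\
Y_2^Z&=-\frac{z_1}{\Delta_1}A_1+\Big(\frac1{\Delta_2}-\frac{z_1}{\Delta_1}\Big)A_2
 -\frac{z_3}{\Delta_4}A_3 .
\end{align*}
After shifting indices and reducing to common denominators, these are respectively the
formulas (3d), (2c) and (2d) stated without proof in \cite[Appendix A]{AL}. The remaining
formula there, (3e), concerns a sphere lying between a chain of length one and a chain of
length two. It follows by adding the correction terms of Cases (3a) and (3b).

\begin{thebibliography}{99}

\bibitem{ABPR}
S. Anjos, M. Barata, M. Pinsonnault, and A. A. Reis, \emph{Loops in the fundamental group
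of $\mathrm{Symp}(\C\mathbb P^2\#5\overline{\C\mathbb P}{}^2,\omega)$ which are not
represented by circle actions}, arXiv:1910.02796.

\bibitem{AL}
S. Anjos and R. Leclercq, \emph{Seidel's morphism of toric 4--manifolds}, arXiv:1406.7641.

\bibitem{CL}
K. Chan and S.-C. Lau, \emph{Open Gromov--Witten invariants and superpotentials for
semi-Fano toric surfaces}, arXiv:1010.5287.

\bibitem{CLLT}
K. Chan, S.-C. Lau, N. C. Leung, and H.-H. Tseng, \emph{Open Gromov--Witten invariants,
mirror maps, and Seidel representations for toric manifolds}, arXiv:1209.6119.

\bibitem{CM}
B. Crauder and R. Miranda, \emph{Quantum cohomology of rational surfaces}, in \emph{The
moduli space of curves}, Progr. Math. \textbf{129}, Birkh\"auser (1995).

\bibitem{Fulton}
W. Fulton, \emph{Introduction to Toric Varieties}, Annals of Mathematics Studies
\textbf{131}, Princeton University Press (1993).

\bibitem{GI}
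E. Gonz\'alez and H. Iritani, \emph{Seidel elements and mirror transformations}, Selecta
Math. (N.S.) \textbf{18} (2012), 557--590.

\bibitem{LMP}
F. Lalonde, D. McDuff, and L. Polterovich, \emph{Topological rigidity of Hamiltonian loops
and quantum homology}, Invent. Math. \textbf{135} (1999), 369--385.

\bibitem{MS}
D. McDuff and D. Salamon, \emph{$J$--holomorphic Curves and Symplectic Topology}, Amer.
Math. Soc., Providence, RI (2004).

\bibitem{MT}
D. McDuff and S. Tolman, \emph{Topological properties of Hamiltonian circle actions}, Int.
Math. Res. Papers (2006), Art. ID 72826. (Theorem 1.10 is Theorem 1.9 of
arXiv:math/0404338.)

\bibitem{Seidel}
P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum
homology rings}, Geom. Funct. Anal. \textbf{7} (1997), 1046--1095.

\end{thebibliography}
\end{document}
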